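\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\def\E{{\mathbb E}}
\def\Pr{{\mathrm{Pr}}}
\def\QA{{Q_{\mathrm A}}}
\def\QB{{Q_{\mathrm B}}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Broadcast Approach to Quantum Communication over Erasure Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum communication over an erasure channel with classical feedback is studied. For erasure probability $p\le 1/2$, Leung, Lim and Shor achieved the rate $(1-p)^2$ using only acknowledgments of arrival, and proved the upper bound $(1-p)/(1+p)$. It is shown here that $(1-p)^2$ is the capacity with acknowledgments, over all encoders and decoders. This is a special case of a result for a layered channel, in which Bob receives the lowest $N$ qubits of each slot and reports the random index $N$ to Alice. Its capacity is $\E[\min\{N,\E N\}]$ whenever $\Pr(N\ge \E N)\ge 1/2$. The converse uses a chain of virtual receivers, each holding the early outputs of Bob and the late outputs of the environment. When Bob may also feed back the outcomes of arbitrary measurements, the capacity of the erasure channel is shown to be at most $(1-p)(2-p)/(2+p)$. This improves on $(1-p)/(1+p)$ for every $0<p<1$, and shows that the capacity is asymptotic to $(1-p)/3$ as $p\to1$. The exact capacity remains open for acknowledgments when $p>1/2$, and for unrestricted feedback.
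\end{abstract}

\section{Introduction}\label{sec:intro}

The erasure channel is the basic model of a quantum link that loses signals. Each qubit sent by Alice reaches Bob with probability $1-p$ and otherwise goes to the environment, which we call Eve. Bennett, DiVincenzo and Smolin \cite{BDS} showed that its quantum capacity is $\max\{0,1-2p\}$ without assistance, and $1-p$ with free classical communication in both directions. The second rate is reached by teleportation, which needs a forward classical channel.

Much less is known when free classical communication runs only from Bob to Alice. The corresponding capacity $\QB$ was studied by Bennett, Devetak, Shor and Smolin \cite{BDSS}. Leung, Lim and Shor \cite{LLS} proved that
\begin{equation}\label{eq:lls}
\max\left\{(1-p)^2,\ \frac{1-p}{1+2p}\right\}\ \le\ \QB\ \le\ \frac{1-p}{1+p}.
\end{equation}
The first term of the maximum is the larger one for $p\le1/2$. In the protocols behind the lower bound, Bob only tells Alice which qubits have arrived. We are not aware of any later improvement of either side of (\ref{eq:lls}), even for this kind of feedback.

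A qubit can reach Bob intact only if Eve learns nothing about it, so the problem is one of secrecy. Its classical counterparts are better understood. Czap, Prabhakaran, Fragouli and Diggavi \cite{Czap} found the secrecy capacity of erasure channels with public acknowledgments, by balancing the key that is generated against the key that is consumed. For slow fading, Tang, Liu, Spasojevi\'c and Poor \cite{Tang} combined such feedback with the broadcast approach of Shamai and Steiner \cite{SS}. In their scheme Alice sends ordered layers, and Bob publicly reports the index of the last layer that he obtained. The key is fixed only after this report. Their analysis replaces the fading channel by an ordered family of virtual receivers, and uses a genie to adjust what Eve holds.

In this paper, we carry the layer-index feedback of \cite{Tang} over to quantum communication, with entanglement in the role of the key. We consider a quantum version of the layered erasure model of Tse and Yates \cite{TY}, of which the erasure channel is the one-layer case. The layers above a threshold generate entanglement, and the layers below it spend that entanglement to carry data. We prove that this scheme achieves the capacity with acknowledgments whenever the number of received layers reaches its mean with probability at least $1/2$. For the erasure channel, this closes the gap in (\ref{eq:lls}) for acknowledgment feedback and all $p\le1/2$.

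The main contribution is the converse. We order the transmissions and follow a chain of virtual receivers that leads from Eve to Bob. The result is an entropy inequality that depends on the order in which systems are sent (Lemma~\ref{lem:order}). The telescoping step in its proof is of the kind used in the Csisz\'ar--K\"orner sum identity \cite{CK}. For unrestricted feedback, we split Eve into two virtual eavesdroppers and lower the upper bound in (\ref{eq:lls}) for every $0<p<1$. Conditioning on a part of the environment is the idea behind squashed entanglement \cite{CW} and the channel bounds of \cite{TGW}. We do not determine $\QB$ exactly, nor the capacity with acknowledgments for $p>1/2$.

Section~\ref{sec:model} gives the model, and Section~\ref{sec:scheme} describes the layered scheme. Section~\ref{sec:cap} states the capacity with acknowledgments. Section~\ref{sec:free} treats unrestricted feedback. Examples and conclusions follow in Sections~\ref{sec:ex} and~\ref{sec:concl}. The proofs are in the appendices.

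\section{System Model}\label{sec:model}

Logarithms are to base two, all systems are finite dimensional, and $H$ denotes the von Neumann entropy. We use the following standard facts \cite{Wilde}, in which $X,Y,P,P'$ are disjoint systems.
\begin{itemize}
\item[(F1)] \emph{Strong subadditivity:} $H(X|PP')\le H(X|P)$. Hence $I(X;Y|P)$ is nonnegative and does not increase under a channel acting on $X$ or on $Y$.
\item[(F2)] \emph{Weak monotonicity:} $H(X|P)+H(X|P')\ge0$, with equality if the state of $XPP'$ is pure. Hence $I(X;Y|P)=I(X;Y|P')$ if the state of $XYPP'$ is pure.
\item[(F3)] If $X$ is a qubit, then $-1\le H(X|P)\le1$.
\end{itemize}

\subsection{Channel Model}

In slot $t=1,\dots,n$, Alice sends a register $X_t=(X_{t,1},\dots,X_{t,L})$ of $L$ qubits, called layers. The channel states $N_1,\dots,N_n$ are independent copies of a random variable $N\in\{0,\dots,L\}$, and are independent of the transmitted systems. Bob learns $N_t$ and receives
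\[
B_t=(X_{t,1},\dots,X_{t,N_t}).
\]
The remaining layers go to Eve. Alice does not know $N_t$ when she sends $X_t$. We write
\[
q_\ell=\Pr(N\ge\ell),\qquad \mu=\E N=\sum_{\ell=1}^L q_\ell .
\]
The erasure channel is the case $L=1$ and $q_1=q=1-p$.

\subsection{Transmission Protocol}

Alice starts with a $K$-dimensional system that is maximally entangled with a reference system $R$. Nobody acts on $R$. Alice and Bob share no entanglement at the start, and there is no free forward communication. Before each slot, Alice applies an arbitrary quantum operation to her memory to produce $X_t$. The operation may depend on all the feedback received so far. After the last slot, Bob applies an arbitrary decoder with a $K$-dimensional output $\hat B$. We distinguish two kinds of feedback.

\subsubsection{Acknowledgments} After slot $t$, Bob sends the index $N_t$ to Alice. Since nothing else is fed back, we may assume that he stores the received qubits until the end.

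\subsubsection{Unrestricted Feedback} Between slots, Bob may also apply any quantum instrument with finitely many outcomes to his memory, and send the outcome to Alice.

\begin{definition}
A protocol has error $\epsilon$ if the final state of $R\hat B$, averaged over all classical randomness, has overlap at least $1-\epsilon$ with the maximally entangled state. A rate $Q$ is achievable if there are protocols with $n\to\infty$, $\epsilon\to0$ and $\liminf\frac1n\log K\ge Q$. The supremum of the achievable rates is denoted by $\QA$ for acknowledgments and by $\QB$ for unrestricted feedback.
\end{definition}

Clearly $\QA\le\QB$.

\section{A Layered Broadcast Approach to Quantum Communication}\label{sec:scheme}

In this section, we describe the scheme for a given threshold $m\in\{0,\dots,L\}$. A fractional threshold is realized by time sharing between the two neighboring integers.

\subsection{Entanglement-Generation Layers}

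On each layer above $m$, Alice sends one half of a fresh maximally entangled pair of qubits (an ebit). She cannot tell in advance which halves will arrive. Once Bob has reported $N_t$, both know that they share $(N_t-m)^+$ perfect ebits, and the other pairs are discarded. As with the key in \cite{Tang}, the shared resource is identified only after the feedback.

\subsection{Data Layers}

The lowest $m$ layers form a memoryless channel, over which Alice sends her data with an entanglement-assisted code. By the father protocol of Devetak, Harrow and Winter \cite{DHW}, this channel carries $\E[\min\{N,m\}]$ qubits per slot and consumes $\E[(m-N)^+]$ ebits per slot. The ebits generated in one block of slots are consumed in the next block.

\subsection{Choice of the Threshold}

The surplus of entanglement per slot is
\begin{equation}\label{eq:surplus}
\E[(N-m)^+]-\E[(m-N)^+]=\mu-m .
\end{equation}
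Thus any threshold below the mean can be sustained.

\begin{lemma}\label{lem:ach}
For every distribution of $N$, we have $\QA\ge\E[\min\{N,\mu\}]$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:ach}.
\end{proof}

For $L=1$, this is the rate $(1-p)^2$ of \cite{LLS}.

\section{Capacity with Acknowledgments}\label{sec:cap}

\subsection{The Layered Channel}

The next result shows when the scheme of Section~\ref{sec:scheme} is optimal.

\begin{theorem}\label{th:ack}
For every distribution of $N$ and every $\lambda\in[1/2,1]$,
\begin{equation}\label{eq:ub}
\QA\le\lambda\mu+\sum_{\ell=1}^L(q_\ell-\lambda)^+ .
\end{equation}
If $\Pr(N\ge\mu)\ge1/2$, then
\begin{equation}\label{eq:cap}
\QA=\E\left[\min\{N,\mu\}\right].
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:ack}.
\end{proof}

The parameter $\lambda$ is the price of an ebit, measured in transmitted qubits. A layer used for entanglement generation earns $\lambda q_\ell$. A layer used for data earns $q_\ell-\lambda(1-q_\ell)$. The right side of (\ref{eq:ub}) is the sum over the layers of the larger of these two rewards. The theorem says that no joint coding across layers and slots can earn more. The condition for (\ref{eq:cap}) holds, for example, whenever $N$ is distributed symmetrically about its mean.

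\subsection{The Erasure Channel}

\begin{corollary}\label{cor:erasure}
For the erasure channel,
\[
\QA=(1-p)^2\quad\text{if } p\le\tfrac12,\qquad\text{and}\qquad \QA\le\frac{1-p}{2}\quad\text{if } p\ge\tfrac12 .
\]
\end{corollary}
\begin{proof}
Here $\mu=q$. If $q\ge1/2$, then $\Pr(N\ge\mu)=q\ge1/2$, and (\ref{eq:cap}) gives $q^2$. If $q\le1/2$, take $\lambda=1/2$ in (\ref{eq:ub}).
\end{proof}

\subsection{Discussion}

The converse rests on the following inequality. We write $B_{<t}$ for $B_1\cdots B_{t-1}$, and similarly for other ranges of indices. We also write $B=B_1\cdots B_n$ and $E=E_1\cdots E_n$.

\begin{lemma}\label{lem:order}
For every state of disjoint systems $R,B_1,E_1,\dots,B_n,E_n$, some of which may be trivial,
\begin{equation}\label{eq:order}
H(E|R)\ \le\ H(B|R)+\sum_{t=1}^nH(B_t|E_{<t})+\sum_{t=1}^nH(E_t|RB_{\le t}).
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:order}.
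\end{proof}

After the chain rule is applied, every term of (\ref{eq:order}) concerns the current transmission and the past only. Alice cannot know where the current transmission will go. Therefore the terms for a delivered qubit and for a lost qubit are averages of the same quantities.

For the erasure channel, let $v$ and $e$ be the averages over the slots of $H(X_t|RB_{<t})$ and $H(X_t|E_{<t})$, where $E_{<t}$ holds the qubits lost so far. Since Eve is almost independent of $R$, inequality (\ref{eq:order}) reads $pe\le qv+qe+pv$ up to vanishing terms. For $p\le1/2$ this gives $v\ge(p-q)e\ge p-q$. Bob gains at most $q(1-v)\le2q^2$ bits of mutual information with $R$ per slot, and he needs two bits per qubit. This is the bound $q^2$.

\section{Unrestricted Feedback}\label{sec:free}

The proof of Theorem~\ref{th:ack} needs the received qubits to exist together at the end of the protocol. This fails if Bob measures them along the way. The qubits held by Eve are never acted on, however, and we can still divide her share between two virtual eavesdroppers.

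\begin{theorem}\label{th:free}
For the erasure channel with $0\le p<1$,
\begin{equation}\label{eq:free}
\QB\le\frac{(1-p)(2-p)}{2+p}.
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:free}.
\end{proof}

\begin{corollary}\label{cor:free}
The upper bound in (\ref{eq:lls}) is not tight for any $0<p<1$. The lower bound in (\ref{eq:lls}) is within a factor $6/5$ of $\QB$ for every $p$. Moreover,
\[
\lim_{p\to1}\frac{\QB}{1-p}=\frac13 .
\]
\end{corollary}
\begin{proof}
The first claim follows from $(2-p)(1+p)=2+p-p^2<2+p$. The ratio of (\ref{eq:free}) to the lower bound in (\ref{eq:lls}) equals
\[
1+\frac{p^2}{2-p-p^2}\quad\text{for }p\le\tfrac12,\qquad 1+\frac{2p(1-p)}{2+p}\quad\text{for }p\ge\tfrac12 .
\]
The first expression increases on its range and the second decreases, and both equal $6/5$ at $p=1/2$. The second tends to one as $p\to1$, which gives the limit.
\end{proof}

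The bounds (\ref{eq:lls}) leave this limit anywhere between $1/3$ and $1/2$. The value $1/3$ is attained by ordinary teleportation, which uses one arriving qubit for an ebit and two more for the classical bits. On a very lossy link, no use of feedback does better to first order.

\section{Examples}\label{sec:ex}

\subsection{Uniform Fading}

Let $L$ be even and let $N$ be uniform on $\{0,\dots,L\}$. This models a burst of $L$ qubits on a link that fails at a uniformly random time. Then $\mu=L/2$ and $q_\ell=(L+1-\ell)/(L+1)$, so Theorem~\ref{th:ack} gives
\[
\QA=\sum_{\ell=1}^{L/2}q_\ell=\frac{L(3L+2)}{8(L+1)} .
\]
For comparison, consider a single-level scheme that devotes each slot entirely to data or entirely to entanglement. It can use a fraction $\mu/L$ of the slots for data, and so achieves $\mu^2/L=L/4$. For large $L$, layering raises the rate by one half.

\subsection{Numerical Values for the Erasure Channel}

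Table~\ref{tab} compares the bounds. The first three entries in the last column are exact capacities.

\begin{table}[h]
\centering
\caption{Rates for the erasure channel, in qubits per channel use}\label{tab}
\begin{tabular}{c|cc|cc}
\hline
$p$ & lower bound \cite{LLS} & upper bound \cite{LLS} & new bound on $\QB$ & $\QA$\\
\hline
0.10 & 0.8100 & 0.8182 & 0.8143 & $0.8100$\\
0.25 & 0.5625 & 0.6000 & 0.5833 & $0.5625$\\
0.50 & 0.2500 & 0.3333 & 0.3000 & $0.2500$\\
0.60 & 0.1818 & 0.2500 & 0.2154 & $\le0.2000$\\
0.90 & 0.0357 & 0.0526 & 0.0380 & $\le0.0380$\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:concl}

We have determined the quantum capacity of the layered erasure channel with acknowledgments when $\Pr(N\ge\E N)\ge1/2$. It is achieved by generating entanglement on the layers above the mean and spending it on the layers below. In particular, the rate $(1-p)^2$ of Leung, Lim and Shor is optimal for acknowledgment feedback when $p\le1/2$. For unrestricted feedback, we have lowered the upper bound at every $0<p<1$ and found the exact slope of the capacity at $p=1$. Two questions remain open. One is whether $\QA=(1-p)/(1+2p)$ for $p>1/2$. The other is whether Bob can ever gain by measuring his qubits and reporting the outcomes.

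\appendices

\section{Proof of Lemma~\ref{lem:ach}}\label{app:ach}

We use the following result of \cite{DHW}. Consider a memoryless channel whose isometric extension has outputs $B$ for the receiver and $E$ for the environment. Let its input be purified by a system $R_0$. For every $\eta>0$, $n$ channel uses and $n(\frac12I(R_0;E)+\eta)$ ebits suffice to transmit $n(\frac12I(R_0;B)-\eta)$ qubits, with error tending to zero as $n\to\infty$.

Apply this to the lowest $m$ layers with a maximally mixed input. Both outputs contain the value of $\min\{N,m\}$, so
\[
\tfrac12I(R_0;B)=\E[\min\{N,m\}],\qquad \tfrac12I(R_0;E)=\E[(m-N)^+].
\]
These two functions and $\E[(N-m)^+]$ are linear in $m$ between consecutive integers. Time sharing therefore realizes all three at any real $m\in[0,L]$.

The case $\mu=0$ is trivial. Otherwise, fix $0\le m<\mu$ and $0<\eta<\mu-m$, and use $J+1$ blocks of $n$ slots. The upper layers generate ebits in every block. In every block but the first, the lower layers run the code above on fresh data, using the ebits of the preceding block. By (\ref{eq:surplus}) and the law of large numbers, the probability that some block runs short of ebits tends to zero as $n\to\infty$.

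Consider an ideal run in which any shortage is made up with free ebits. The ebits are perfect and different blocks have independent channel states, so the error of the $J$ codes together tends to zero. The actual run differs from the ideal one only when a shortage occurs. Hence the rate $\frac{J}{J+1}(\E[\min\{N,m\}]-\eta)$ is achievable. Letting $\eta\to0$, $J\to\infty$ and $m\to\mu$ completes the proof.

\section{Proof of Lemma~\ref{lem:order}}\label{app:order}

For $t=0,\dots,n$, define the virtual receiver
\[
V_t=R\,B_{\le t}\,E_{>t}.
\]
Thus $V_0=RE$ and $V_n=RB$. We pass from $V_{t-1}$ to $V_t$ by adding $B_t$ and then removing $E_t$, so
\[
H(V_t)-H(V_{t-1})=H(B_t|V_{t-1})-H(E_t|V_t).
\]
The system $V_{t-1}$ is disjoint from $E_{<t}$. By (F2),
\[
H(B_t|V_{t-1})\ge-H(B_t|E_{<t}).
\]
The system $V_t$ contains $RB_{\le t}$. By (F1),
\[
H(E_t|V_t)\le H(E_t|RB_{\le t}).
\]
Summing over $t$ gives
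\[
H(RB)-H(RE)\ge-\sum_{t}H(B_t|E_{<t})-\sum_tH(E_t|RB_{\le t}),
\]
which is (\ref{eq:order}).

\section{Proof of Theorem~\ref{th:ack}}\label{app:ack}

\subsection{A Consequence of Reliability}

This step applies to both kinds of feedback. Consider a protocol with error $\epsilon$, and put
\[
\delta=2+4\epsilon\log K .
\]
Let $B$ be the system of Bob before decoding. Let $\Omega$ be a classical record that includes all the classical data used by his decoder. The quantum Fano inequality \cite{Wilde} gives $H(R\hat B)\le1+2\epsilon\log K$. The Araki--Lieb inequality gives $H(\hat B)\ge\log K-H(R\hat B)$. By data processing,
\begin{equation}\label{eq:fanoB}
H(R|B\Omega)\le H(R\hat B)-H(\hat B)\le-\log K+\delta .
\end{equation}
Applying (F2) for each value of $\Omega$, we obtain
\begin{equation}\label{eq:fanoE}
H(R|E\Omega)\ge\log K-\delta
\end{equation}
for every system $E$ that is disjoint from $R$ and $B$.

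\subsection{A Genie-Selected Eavesdropper}

Now consider a protocol with acknowledgments, and fix $\lambda\in[1/2,1]$. Let $\nu(u)$ be the number of indices $\ell$ with $u\le q_\ell$. This function is nonincreasing. We may represent the channel states as $N_t=\nu(U_t)$, where the $U_t$ are independent and uniform on $(0,1]$.

If $U_t\le\lambda$, put $U'_t=U_t$. Otherwise, draw $U'_t$ uniformly from $(0,\lambda]$, independently of everything else. Put $N'_t=\nu(U'_t)$. Then $N'_t\ge N_t$. Since $U'_t$ is uniform on $(0,\lambda]$,
\begin{equation}\label{eq:Nprime}
\Pr(N'_t\ge\ell)=\min\{1,q_\ell/\lambda\}.
\end{equation}
A genie hands the virtual eavesdropper the layers
\[
E_t=(X_{t,N_t+1},\dots,X_{t,N'_t}),
\]
and the other lost layers are ignored. Note that $E_t$ is trivial when $U_t\le\lambda$.

Let $\Omega_t=(N_t,N'_t)$ and $\Omega=(\Omega_1,\dots,\Omega_n)$. In the rest of this appendix, entropies are evaluated for a fixed value of $\Omega$, and $\E$ averages over $\Omega$. The state of $R$ is maximally mixed for every value of $\Omega$. Hence (\ref{eq:fanoB}) and (\ref{eq:fanoE}) give
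\begin{equation}\label{eq:rel}
\E\,I(R;B)\ge2\log K-\delta,\qquad \E\,I(R;E)\le\delta .
\end{equation}

For a layer $\ell$ and a set of layers $S$, define
\begin{align*}
x_{t,\ell}&=\tfrac12\left[1-H(X_{t,\ell}\,|\,R\,B_{<t}\,X_{t,1}\cdots X_{t,\ell-1})\right],\\
f_t(S)&=|S|-H(X_{t,S}\,|\,E_{<t}).
\end{align*}
By (F3) and the chain rule, $0\le x_{t,\ell}\le1$, and $f_t$ is nonnegative and nondecreasing under inclusion. The joint state of $R,X_1,\dots,X_t$ depends only on $N_1,\dots,N_{t-1}$, because later operations of Alice do not act on these systems. Therefore $x_{t,\ell}$ and $f_t$ are functions of $\Omega_{<t}$, and are independent of $(U_t,U'_t)$.

\subsection{The Information Delivered to Bob}

We have $H(B)\le\sum_tN_t$. The chain rule gives $H(B|R)=\sum_t\sum_{\ell\le N_t}(1-2x_{t,\ell})$. Hence $I(R;B)\le2\sum_t\sum_{\ell\le N_t}x_{t,\ell}$. Averaging and using (\ref{eq:rel}), we obtain
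\begin{equation}\label{eq:info}
\log K-\frac\delta2\le\sum_{t,\ell}q_\ell\,\E\,x_{t,\ell}.
\end{equation}

\subsection{The Entanglement Balance}

Substitute $H(E|R)=\sum_tH(E_t|E_{<t})-I(R;E)$ and $H(B|R)=\sum_tH(B_t|RB_{<t})$ in Lemma~\ref{lem:order}. This gives
\begin{equation}\label{eq:bal}
0\le I(R;E)+\sum_t\Big[H(B_tE_t|RB_{<t})+H(B_t|E_{<t})-H(E_t|E_{<t})\Big].
\end{equation}
Write $(a,b]$ for the set of layers $a+1,\dots,b$. The three terms in the bracket are
\begin{align*}
H(B_tE_t|RB_{<t})&=N'_t-2\sum_{\ell\le N'_t}x_{t,\ell},\\
H(B_t|E_{<t})&=N_t-f_t\big((0,N_t]\big),\\
H(E_t|E_{<t})&=N'_t-N_t-f_t\big((N_t,N'_t]\big).
\end{align*}
Thus the bracket equals
\begin{equation}\label{eq:bracket}
2N_t-2\sum_{\ell\le N'_t}x_{t,\ell}+f_t\big((N_t,N'_t]\big)-f_t\big((0,N_t]\big).
\end{equation}

We claim that the last two terms have a nonpositive sum on average. Fix $\Omega_{<t}$ and put
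\[
\varphi=\frac1\lambda\int_0^\lambda f_t\big((0,\nu(u)]\big)\,du\ \ge0 .
\]
The term $f_t((N_t,N'_t])$ vanishes unless $U_t>\lambda$. In that case it is at most $f_t((0,\nu(U'_t)])$. Its conditional mean is therefore at most $(1-\lambda)\varphi$. The conditional mean of $f_t((0,N_t])$ is at least $\lambda\varphi$, as is seen by keeping only the event $U_t\le\lambda$. Since $\lambda\ge1/2$, the claim follows.

Averaging (\ref{eq:bal}) and using (\ref{eq:Nprime}), (\ref{eq:rel}) and (\ref{eq:bracket}), we obtain
\begin{equation}\label{eq:budget}
\sum_{t,\ell}\min\{1,q_\ell/\lambda\}\,\E\,x_{t,\ell}\le n\mu+\frac\delta2 .
\end{equation}

\subsection{Completion of the Proof}

Insert the identity $q_\ell=(q_\ell-\lambda)^++\lambda\min\{1,q_\ell/\lambda\}$ in (\ref{eq:info}). Then use $x_{t,\ell}\le1$ for the first part and (\ref{eq:budget}) for the second. The result is
\[
\log K\le n\Big[\lambda\mu+\sum_\ell(q_\ell-\lambda)^+\Big]+\delta .
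\]
Since $\delta=2+4\epsilon\log K$, letting $n\to\infty$ and $\epsilon\to0$ proves (\ref{eq:ub}).

Finally, suppose that $\Pr(N\ge\mu)\ge1/2$. The case $\mu=0$ is trivial. Otherwise, put $k=\lceil\mu\rceil$ and $\lambda=q_k=\Pr(N\ge\mu)$. The right side of (\ref{eq:ub}) becomes
\[
\sum_{\ell<k}q_\ell+(\mu-k+1)q_k=\E[\min\{N,\mu\}].
\]
Together with Lemma~\ref{lem:ach}, this proves (\ref{eq:cap}).

\section{Proof of Theorem~\ref{th:free}}\label{app:free}

\subsection{Two Virtual Eavesdroppers}

We replace each operation of Alice by an isometry, and let her keep the ancilla. We replace each instrument of Bob by an isometry followed by a measurement of the outcome register, and let him keep the rest. Neither change affects the performance of the protocol.

Each lost qubit is handed to one of two virtual eavesdroppers, $C$ or $D$, according to an independent fair coin. The protocol does not depend on the coins. Let $\Omega$ be the running record of erasures, measurement outcomes and coins. Let $A$ and $B$ be the current systems of Alice and Bob. Given $\Omega$, the state of $RABCD$ is pure at all times.

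In this appendix, every entropy is conditioned on the current $\Omega$, and is thus averaged over it. Reversing all the coins exchanges $C$ and $D$ and changes nothing else. Hence every such average is invariant under the exchange of $C$ and $D$.

We follow three quantities through the protocol:
\[
\Phi_0=-H(R|B),\qquad \Phi_1=I(RA;B|C),\qquad \Phi_2=I(A;RB|C).
\]
Their initial values are $-\log K$, $0$ and $2\log K$. At the end, (\ref{eq:fanoB}), (\ref{eq:fanoE}) and (F1) give
\begin{equation}\label{eq:final}
\Phi_0\ge\log K-\delta,\qquad \Phi_1\ge H(R|C)-H(R|B)\ge2\log K-2\delta,\qquad \Phi_2\ge0 .
\end{equation}

\subsection{Local Operations and Feedback}

An isometry of Alice changes none of the three quantities. Suppose that Bob maps $B$ to $B'$ with a classical outcome $F$, which is added to $\Omega$. By (F1),
\[
I(RA;B'|CF)\le I(RA;B'F|C)\le I(RA;B|C).
\]
In the same way, $I(A;RB'|CF)\le I(A;RB|C)$ and $H(R|B'F)\ge H(R|B)$. Thus none of the three quantities increases between channel uses.

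\subsection{One Channel Use}

Just before use $t$, write $A=A'X$, where $X$ is the qubit to be sent. Define
\[
h_t=H(X|C)=H(X|D),\qquad z_t=H(X|RBC)=H(X|RBD).
\]
Independently of the past, $X$ goes to $B$ with probability $q$, and to each of $C$ and $D$ with probability $p/2$.

\subsubsection{Change in $\Phi_0$}
This quantity changes only if $X$ goes to $B$. It then grows by $H(X|B)-H(X|RB)$, which is at most $1-z_t$ by (F1) and (F3). Summing over $t$ and using (\ref{eq:final}), we get
\begin{equation}\label{eq:P0}
2\log K-\delta\le qn-q\sum_tz_t .
\end{equation}

\subsubsection{Change in $\Phi_1$}
Before the use, the chain rule gives
\[
\Phi_1=I(X;B|C)+I(RA';B|CX).
\]
If $X$ goes to $C$, the new value is $I(RA';B|CX)$. If it goes to $D$, the new value is $I(RA';B|C)$. Neither exceeds the old value. If $X$ goes to $B$, the new value is $I(RA';X|C)+I(RA';B|CX)$. By (F2) and (F1), the increase is then at most
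\[
I(RA';X|C)=H(X|C)+H(X|BD)\le2h_t .
\]
Summing over $t$ and using (\ref{eq:final}), we get
\begin{equation}\label{eq:P1}
\log K-\delta\le q\sum_th_t .
\end{equation}

\subsubsection{Change in $\Phi_2$}
Before the use, the chain rule gives the two expansions
\[
\Phi_2=I(X;RB|C)+I(A';RB|CX)=I(A';RB|C)+I(X;RB|A'C).
\]
If $X$ goes to $C$, then $\Phi_2$ falls by $I(X;RB|C)=h_t-z_t$. If it goes to $D$, then $\Phi_2$ falls by $I(X;RB|A'C)$. By (F2), this equals $I(X;RB|D)=h_t-z_t$. If $X$ goes to $B$, the new value is $I(A';X|C)+I(A';RB|CX)$. By (F2), the change is then
\[
I(A';X|C)-I(X;RB|C)=H(X|RBD)+H(X|RBC)=2z_t .
\]
The average change is therefore $2qz_t-p(h_t-z_t)=(2-p)z_t-ph_t$. Summing over $t$ and using (\ref{eq:final}), we get
\begin{equation}\label{eq:P2}
p\sum_th_t\le2\log K+(2-p)\sum_tz_t .
\end{equation}

\subsection{Completion of the Proof}

Multiply (\ref{eq:P0}), (\ref{eq:P1}) and (\ref{eq:P2}) by $2-p$, $p$ and $q$, respectively, and add them. The sums of $h_t$ and $z_t$ cancel. Since $2(2-p)+p-2q=2+p$, what remains is
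\[
(2+p)\log K\le(2-p)\,qn+2\delta .
\]
Recalling that $\delta=2+4\epsilon\log K$, and letting $n\to\infty$ and $\epsilon\to0$, we obtain (\ref{eq:free}).

\end{document}
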